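\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{mathtools,booktabs,microtype}
\usepackage{hyperref}
\hypersetup{hidelinks}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\Omin}{\mathcal O_{\min}}
\newcommand{\hv}{h^{\vee}}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\tr}{tr}
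\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

\title{Minimal $\beta\gamma$ realizations of affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1974 Joseph found the least number of canonical pairs needed to realize a
simple Lie algebra $\g$ when denominators are allowed. The corresponding
problem for current algebras asks for the least rank of a $\beta\gamma$ system
that contains the currents of $\g$, at some level. We solve this problem for
every simple Lie algebra other than $\fsl_3$. For $G_2$, $D_4$, $F_4$, $E_6$,
$E_7$ and $E_8$ the least ranks are $3$, $5$, $8$, $11$, $17$ and $29$, where
the parabolic Wakimoto construction gives $6$, $7$, $16$, $17$, $28$ and $58$.
We obtain these realizations by eliminating the lattice fields from the
construction of Beem, Meneghelli and Rastelli. The elimination is a change of
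variables by a polynomial map of $\C^3$ that has constant Jacobian and omits a
line, built from Alp\"oge's counterexample to the Jacobian conjecture. We show
that a many-to-one map is unavoidable here. Part~\ref{part:lower} proves the
matching lower bounds. In the classical types two anomaly identities raise the
least rank above Joseph's number, to $N$ for $\fsl_N$ with $N\ge4$, to $5$ for
$\fso_7$, and to $N-1$ for $\fso_N$ with $N\ge9$. For $\fsl_3$ the least rank
is $2$ or $3$, and we do not decide which.
\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}

Let $\g$ be a finite-dimensional complex simple Lie algebra with dual Coxeter
number $\hv$. Its invariant form $(\cdot,\cdot)$ is normalized so that long
roots have square length $2$, and is used to identify $\g$ with $\g^*$. For
vertex algebras we follow the conventions of \cite{Kac}. The translation
operator is $\partial$, we write $a^{(m)}=\partial^ma$ and
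$\no{ab}=a_{(-1)}b$, and
$[a_\lambda b]=\sum_{m\ge0}\lambda^ma_{(m)}b/m!$. The universal affine vertex
algebra $V^k(\g)$ is generated by currents $a\in\g$ with
\[
 [a_\lambda b]=[a,b]+k(a,b)\lambda .
\]
The \emph{$\beta\gamma$ system of rank $n$}, denoted $\D_n$, is generated by
$\beta_1,\dots,\beta_n,\gamma_1,\dots,\gamma_n$ with
\[
 [\beta_{i\,\lambda}\gamma_j]=\delta_{ij},\qquad
 [\beta_{i\,\lambda}\beta_j]=[\gamma_{i\,\lambda}\gamma_j]=0 .
\]
A \emph{realization} of $\g$ of rank $n$ and level $k$ is a vertex algebra
homomorphism $V^k(\g)\to\D_n$ that is nonzero on $\g$. It expresses the
currents as normally ordered polynomials in the $\beta_i$, the $\gamma_i$ and
their derivatives. No compatibility with a conformal grading is required. Let
$\nu(\g)$ be the least rank of a realization, the level being arbitrary. The
problem of this paper is to determine $\nu(\g)$.

Joseph \cite{Joseph74} treated the question for finitely many degrees of
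freedom. He showed that $\hv-1$ canonical pairs are necessary to realize $\g$,
and that they suffice if one variable may be inverted. For currents, the
standard polynomial realizations are the quadratic ones of Feingold and
Frenkel \cite{FeingoldFrenkel} and those of Wakimoto type
\cite{Wakimoto,Frenkel}. In the exceptional types the latter need many more
than $\hv-1$ pairs. Beem, Meneghelli and Rastelli \cite{BMR} reached $\hv-1$
for the algebras of Deligne's exceptional series. However, one of their pairs
is a half-lattice algebra, that is, a $\beta\gamma$ pair in which $\gamma$ has
been inverted. We have found no earlier determination of $\nu(\g)$ for an
exceptional algebra, and no conjectured value.

This paper makes three contributions.

First, we remove the denominators. In the realization of \cite{BMR}, a
parabolic subalgebra of $\g$ acts on the commuting fields through linear
vector fields on $\A^n$, where $n=\hv-1$. This action is transitive outside a
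linear subspace of codimension two. We pull the realization back along an
\'etale polynomial map $\A^n\to\A^n$ whose image misses that subspace. The
vector fields then span the tangent space at every point of the source. A
general criterion, Theorem~\ref{thm:poles}, shows that all poles disappear
after a new choice of the fields $\beta_i$. An \'etale self-map of affine
space that is not surjective contradicts the Jacobian conjecture, and we
construct the one we need from Alp\"oge's counterexample \cite{Alpoge}.

Second, we prove lower bounds that hold for every realization. Setting all
derivatives to zero turns a realization into a moment map
$\mu\colon\A^{2n}\to\g^*$. Near a point where $\mu$ takes its values in a
single orbit, the level can be read off from the isotropy representation. For
suitable orbits, so can the Sugawara central charge. In most classical types
these readings are inconsistent when $n$ is small, so that $\nu(\g)$ exceeds
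Joseph's number.

Third, we show that the failure of injectivity in our construction is
necessary. For $\fso_8$ and the exceptional algebras, the moment map of a
realization of least rank is never birational onto its image.

Part~\ref{part:construction} contains the construction.
Section~\ref{sec:background} states the earlier results that we use,
Section~\ref{sec:keller} gives the \'etale map, Section~\ref{sec:poles} proves
the criterion, and Section~\ref{sec:exceptional} applies it.
Part~\ref{part:lower} develops the obstructions in Section~\ref{sec:methods}
and applies them in Sections~\ref{sec:sl}--\ref{sec:birational}.
Section~\ref{sec:conclusion} assembles the results and discusses the remaining
case. Appendix~\ref{app:identities} checks the polynomial identities. The main
result is as follows.

\begin{theorem}[Least ranks]\label{thm:main}
For $\g\ne\fsl_3$, the number $\nu(\g)$ is given by the following table.
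\begin{center}
\begin{tabular}{@{}lll@{}}\toprule
$\g$ & $\nu(\g)$ & in terms of $\hv$\\\midrule
$G_2,\ \fso_8,\ F_4,\ E_6,\ E_7,\ E_8$ & $3,\ 5,\ 8,\ 11,\ 17,\ 29$ & $\hv-1$\\
$\fsp_{2r}$, $r\ge1$ & $r$ & $\hv-1$\\
$\fsl_N$, $N\ge4$ & $N$ & $\hv$\\
$\fso_7$ & $5$ & $\hv$\\
$\fso_N$, $N\ge9$ & $N-1$ & $\hv+1$\\\bottomrule
\end{tabular}
\end{center}
In the first row, every realization of least rank has level $k=-\hv/6-1$.
Finally, $\nu(\fsl_3)\in\{2,3\}$.
\end{theorem}

Since $\fsl_2=\fsp_2$, $\fso_5=\fsp_4$ and $\fso_6=\fsl_4$, the table covers
all simple Lie algebras except $\fsl_3$. That one case is left open.

\clearpage
\part{Construction of realizations}\label{part:construction}

\section{Background and previous work}\label{sec:background}

The quadratic expressions in the generators of $\D_r$ realize $\fsp_{2r}$ at
level $-\frac12$ \cite{FeingoldFrenkel}. Restricting to
$\fsl_N\subset\fsp_{2N}$, we get
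\begin{equation}\label{eq:quadratic}
 \nu(\fsp_{2r})\le r,\qquad \nu(\fsl_N)\le N .
\end{equation}

Next let $\mathfrak q\subset\g$ be a maximal parabolic subalgebra of
codimension $d$, and suppose that the derived algebra $\mathfrak m$ of its
Levi factor is simple. The parabolic Wakimoto construction
\cite[Section~6.3]{Frenkel} gives, for each $k$, a homomorphism
\[
 V^k(\g)\longrightarrow\D_d\otimes V^{k'}(\mathfrak m)\otimes\pi .
\]
Here $\pi$ is a Heisenberg vertex algebra on one generator, and
$(k'+\hv_{\mathfrak m})(\cdot,\cdot)_{\mathfrak m}$ is the restriction of
$(k+\hv)(\cdot,\cdot)$. One of the two opposite nilradicals is sent
injectively into $\D_d$. Choose $k$ so that $k'=0$, send the currents of
$\mathfrak m$ to zero, and send the generator of $\pi$ to a suitable multiple
of $\no{\beta\gamma}\in\D_1$. This proves $\nu(\g)\le d+1$. For the stabilizer
of an isotropic line it gives
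\begin{equation}\label{eq:wakimoto}
 \nu(\fso_N)\le N-1\qquad(N\ge7).
\end{equation}
For $G_2,F_4,E_6,E_7,E_8$ it gives the bounds $6,16,17,28,58$.

To state the result of \cite{BMR}, we need $\beta\gamma$ systems with more
general coefficients \cite[Section~3]{MSV}, \cite{GMS}. Let $B$ be an \'etale
algebra over $\C[\gamma_1,\dots,\gamma_n]$, so that the derivations
$\partial/\partial\gamma_i$ extend to $B$. The space
\[
 \D(B)=B\bigl[\gamma_i^{(m+1)},\beta_i^{(m)}:1\le i\le n,\ m\ge0\bigr]
\]
is a vertex algebra. Its products are computed by Wick's theorem from
$[\beta_{i\,\lambda}f]=\partial f/\partial\gamma_i$ for $f\in B$. The
elements free of the $\beta_i^{(m)}$ form a commutative subalgebra $J(B)$, the
differential algebra generated by $B$. A homomorphism $B\to B'$ of \'etale
$\C[\gamma]$-algebras induces a homomorphism $\D(B)\to\D(B')$.

Let $\theta$ be the highest root of $\g$, and let $\g_1$ be the span of the
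root vectors $e_\delta$ with $(\delta,\theta)=1$. The rule
$[a,b]=\Omega(a,b)e_\theta$ defines a symplectic form $\Omega$ on $\g_1$, and
$\dim\g_1=2\hv-4$ \cite{Wang}.

\begin{theorem}[Beem--Meneghelli--Rastelli \cite{BMR}]\label{thm:BMR}
Let $\g$ be of type $A_2$, $G_2$, $D_4$, $F_4$, $E_6$, $E_7$ or $E_8$, and put
$n=\hv-1$ and $k=-\hv/6-1$. Put $a_1=e_\theta$, and let $a_2,\dots,a_n$ be a
basis of a Lagrangian subspace of $\g_1$. There is a homomorphism
\[
 V^k(\g)\longrightarrow\D\bigl(\C[\gamma_1^{\pm1},\gamma_2,\dots,\gamma_n]\bigr)
\]
that sends $a_j$ to $\gamma_1\gamma_j$ for $1\le j\le n$.
\end{theorem}

In \cite{BMR} the target is written as the tensor product of symplectic bosons
$\xi_a$, $a\in\g_1$, with a half-lattice algebra $\Pi_{1/2}$. The current
$e_\theta$ goes to $e^{\delta+\varphi}$, and $a\in\g_1$ goes to
$\xi_a\,e^{(\delta+\varphi)/2}$, where $\delta+\varphi$ is their isotropic
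lattice vector. The usual bosonization \cite{FMS,Adamovic} identifies
$\Pi_{1/2}$ with $\D(\C[\gamma_1^{\pm1}])$, with
$\gamma_1=e^{(\delta+\varphi)/2}$. Taking $\gamma_j=\xi_{a_j}$ for $j\ge2$
gives the form stated above. We shall not need the formulas for the other
currents, some of which contain negative powers of $\gamma_1$. The level in
Theorem~\ref{thm:BMR} is the one at which the simple minimal $W$-algebra of
$\g$ is one-dimensional \cite{ArakawaMoreau}.

\section{A Keller map that omits a line}\label{sec:keller}

A \emph{Keller map} is a polynomial map $\A^n\to\A^n$ whose Jacobian
determinant is a nonzero constant. In this section we compose two copies of
Alp\"oge's map so that the composite misses a line.

\subsection{Alp\"oge's map and binary cubics}
In $\C[x,y,z]$ put
\[
 u=1+xy,\quad a=2-3xy-x^2z,\quad b=-y-3xy^2-xuz,\quad
 c=2u^2z+2y^2(4+3xy).
\]
Alp\"oge's map \cite{Alpoge}, in the coordinates of \cite[Section~3.4]{Gao},
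is
\[
 F=\bigl(\tfrac12uc,\ xc-ub,\ xa\bigr).
\]
Its Jacobian determinant is $-2$. We use its description by factorizations of
binary cubics, for which see \cite{Tao}. Attach to $v\in\A^3$ the form
\[
 \Phi_v=v_3T^3-2T^2S+v_2TS^2-2v_1S^3 .
\]
The identities
\begin{equation}\label{eq:two}
 ua-xb=2,\qquad au^2+bux+cx^2=2
\end{equation}
are checked in Appendix~\ref{app:identities}. The first gives
\begin{equation}\label{eq:factor}
 \Phi_{F(x,y,z)}=(xT-uS)(aT^2+bTS+cS^2).
\end{equation}
The second says that the two factors are coprime. Thus $\Phi_{F(x,y,z)}$
always has a simple root, and $F$ omits the curve of cubes
\[
 \mathcal C=\Bigl\{\Bigl(\frac{t^2}3,\ 2t,\ \frac2{3t}\Bigr):t\in\C^\times\Bigr\}.
\]
Gao \cite[Theorem~A.1]{Gao} shows that $\mathcal C$ is exactly the complement
of the image.

\subsection{The preimage of a tangent line}
The points $v$ for which $(T-S)^2$ divides $\Phi_v$ form the line
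\[
 \Lambda=\{v:\ v_3+v_2-2v_1-2=0,\quad 3v_3+v_2-4=0\}.
\]
It is the tangent line of $\mathcal C$ at $t=1$.

\begin{lemma}\label{lem:preimage}
The set $F^{-1}(\Lambda)$ is contained in the curve
\[
 \Gamma=\Bigl\{\Bigl(\frac{t^2-t}3,\ 1+\frac3t,\
 -\frac{9(t^2+4t+2)}{t^4}\Bigr):t\in\C^\times\Bigr\}.
\]
\end{lemma}
\begin{proof}
Suppose that $F(x,y,z)\in\Lambda$. The factors in \eqref{eq:factor} are
coprime, so the quadratic factor is $a(T-S)^2$. Hence $b=-2a$ and $c=a$. With
$t=u-x$, the identities \eqref{eq:two} become $a(3x+t)=2$ and $at^2=2$.
Therefore $t\ne0$ and
\[
 a=\frac2{t^2},\qquad x=\frac{t(t-1)}3,\qquad xy=u-1=\frac{(t+3)(t-1)}3 .
\]
If $t\ne1$, then $x\ne0$ and $y=1+3/t$. The formula $z=(2-3xy-a)/x^2$ and
identity \eqref{eq:z} then give the stated value of $z$. If $t=1$, then $x=0$
and $a=2$. The equations $b=-4$ and $c=2$ read $y=4$ and $z+4y^2=1$. So
$(x,y,z)=(0,4,-63)$, which is the point of $\Gamma$ with $t=1$.
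\end{proof}

\subsection{The composite map}
\begin{proposition}\label{prop:keller}
For every $n\ge3$ there is a Keller map $P=(P_1,\dots,P_n)$ of $\A^n$ such
that $P_1$ and $P_2$ have no common zero.
\end{proposition}
\begin{proof}
Define $\Theta(v)=(x,y,z)$ by
\[
 x=v_1-\tfrac16v_2,\qquad r=\tfrac32v_3,\qquad y=1+3r,\qquad
 z=v_2-2-6xr-9(r^2+4r^3+2r^4).
\]
The functions $x,y,v_2$ are affine coordinates on $\A^3$, and $z-v_2$ is a
polynomial in $x$ and $y$. So $\Theta$ is a polynomial automorphism. At the
point of $\mathcal C$ with parameter $t$ we have $x=(t^2-t)/3$, $r=1/t$ and
$v_2-2-6xr=0$. Hence $\Theta(\mathcal C)=\Gamma$.

Since $F$ omits $\mathcal C$, the map $\Theta\circ F$ omits $\Gamma$. By
Lemma~\ref{lem:preimage}, the Keller map $F\circ\Theta\circ F$ omits
$\Lambda$. Choose affine coordinates on the target whose first two members are
the equations of $\Lambda$. This gives $P$ for $n=3$. For larger $n$, adjoin
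identity coordinates.
\end{proof}

\section{A general criterion for removing poles}\label{sec:poles}

\subsection{The order of a field}
Let $B$ be \'etale over $\C[\gamma_1,\dots,\gamma_n]$, and write $J=J(B)$. The
\emph{order} of an element of $\D(B)$ is its degree in the variables
$\beta_i^{(m)}$. For $f\in B$ and $m\ge0$, the operator $f_{(m)}$ lowers the
order. We call $y_1,\dots,y_n\in B$ \emph{\'etale coordinates} if
$\det(\partial y_j/\partial\gamma_i)$ is a unit of $B$.

\begin{lemma}\label{lem:order}
Let $y_1,\dots,y_n$ be \'etale coordinates, and let $v\in\D(B)$.
\begin{itemize}
\item[(i)] If $[y_{j\,\lambda}v]=0$ for all $j$, then $v\in J$.
\item[(ii)] If $[y_{j\,\lambda}v]\in J[\lambda]$ for all $j$, then
$w\mapsto[v_\lambda w]$ is a derivation from $J$ to $J[\lambda]$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $v$ has order $d\ge1$, and let $\bar v$ be its part of order $d$.
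The part of order $d-1$ of $[y_{j\,\lambda}v]$ comes from single contractions
and equals
\[
 -\sum_{i,m}\Bigl((\lambda+\partial)^m\frac{\partial y_j}{\partial\gamma_i}\Bigr)
 \frac{\partial\bar v}{\partial\beta_i^{(m)}} .
\]
Take the largest $m$ for which some $\beta_i^{(m)}$ occurs in $\bar v$. The
coefficient of $\lambda^m$ is then
$-\sum_i(\partial y_j/\partial\gamma_i)\,\partial\bar v/\partial\beta_i^{(m)}$.
It is nonzero for some $j$, because the Jacobian matrix is invertible. This
proves (i), and it shows that the element $v$ in (ii) has order at most one.
For such $v$ we have $[v_\lambda J]\subset J[\lambda]$. As $J$ is commutative,
the integral term in the noncommutative Wick formula for $[v_\lambda\no{ww'}]$
vanishes, and what remains is the Leibniz rule.
\end{proof}

\subsection{The criterion}
Let $\C[x]=\C[x_1,\dots,x_n]$, let $e\in\C[x]$ be nonconstant and squarefree,
and put
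\begin{equation}\label{eq:B}
 B=\C[x][s,s^{-1}]/(s^2-e).
\end{equation}
Suppose that $B$ is given some structure of \'etale algebra over
$\C[\gamma_1,\dots,\gamma_n]$. The $x_j$ are \'etale coordinates. Hence
\begin{equation}\label{eq:J}
 J=R[e^{-1}]\oplus R[e^{-1}]\,s,\qquad\text{where}\quad
 R=\C\bigl[x_j^{(m)}:1\le j\le n,\ m\ge0\bigr].
\end{equation}

\begin{theorem}[Removal of poles]\label{thm:poles}
Let $U\subset\D(B)$ be a finite-dimensional subspace with $U_{(0)}U\subset U$.
Suppose that there are $p_1,\dots,p_l\in U$ and polynomial vector fields
$X_1,\dots,X_l$ on $\A^n=\operatorname{Spec}\C[x]$ such that
\begin{itemize}
\item[(a)] $[p_{i\,\lambda}f]=X_i(f)$ for all $f\in B$;
\item[(b)] the $X_i$ span the tangent space at every point of $\A^n$.
\end{itemize}
Then the vertex subalgebra $\V$ generated by $\C[x]$ and $U$ is isomorphic to
$\D_n$.
\end{theorem}

We first show that the elements of $\V$ of order zero have no poles. We then
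construct fields conjugate to the $x_j$ inside $\V$.

\begin{lemma}\label{lem:nopoles}
Under the hypotheses of Theorem~\ref{thm:poles}, $\V\cap J=R$.
\end{lemma}
\begin{proof}
Clearly $R\subset\V\cap J$. For the converse, fix an irreducible factor
$\varpi$ of $e$. Applying (b) at a smooth point of $\{\varpi=0\}$, we find an
$i$ such that $\varpi$ does not divide $X_i(\varpi)$. The zero mode
$D=(p_i)_{(0)}$ is a derivation of all the products of $\D(B)$, and it
commutes with $\partial$. It preserves $U$, $\C[x]$ and $R$. Since
$Ds=s\,D(e)/(2e)$, it also preserves both summands in \eqref{eq:J}.

\emph{1. The poles along a $D$-orbit in $\V$ are bounded.}
Give $\gamma_i^{(m)}$ weight $m$ and $\beta_i^{(m)}$ weight $m+1$. Let
$B_0=\C[x]+\C[x]s$, a subring of $B$. Let $E_N\subset\D(B)$ be the span of the
monomials of weight at most $N$ with coefficients in $e^{-N}B_0$. These
subspaces increase with $N$ and exhaust $\D(B)$. Since $B_0$ is finitely
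generated, there is a constant $c$ such that each $\partial/\partial\gamma_i$
maps $e^{-N}B_0$ into $e^{-N-c}B_0$ for all $N$.

By Wick's theorem, the $m$th product of two elements of $E_N$ has weight at
most $2N-m-1$. Its coefficients are linear combinations of products of two
partial derivatives of the original coefficients, and the orders of these
derivatives are bounded in terms of $N$ and $m$. Hence for all $N$ and $m$
there is an $N'$ with
\begin{equation}\label{eq:bounded}
 (E_N)_{(m)}E_N\subset E_{N'} .
\end{equation}
Call $v$ \emph{bounded} if all the elements $D^rv$, $r\ge0$, lie in a single
$E_N$. The elements of $\C[x]$ and of $U$ are bounded. By \eqref{eq:bounded}
and the formula
\[
 D^r(v_{(m)}w)=\sum_j\binom rj(D^jv)_{(m)}D^{r-j}w,
\]
the bounded elements form a vertex subalgebra. So every element of $\V$ is
bounded.

\emph{2. A pole grows under $D$.}
Let $\ord$ be the order of vanishing along $\varpi$ on $R[e^{-1}]$, and put
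$\ord(ws)=\ord(w)+\frac12$ on the second summand of \eqref{eq:J}. There are
only finitely many monomials of weight at most $N$. So $\ord$ is bounded below
on the two components of the elements of $E_N\cap J$.

Let $w\ne0$ lie in one of the summands, and put $\kappa=\ord(w)$. Then
$Dw/w-\kappa\,D\varpi/\varpi$ has no pole along $\varpi$. If $\kappa\ne0$, it
follows that $\ord(Dw)=\kappa-1$. Thus $\ord(D^rw)$ tends to $-\infty$ unless
$\kappa$ is a nonnegative integer.

By Step~1, an element of $\V\cap J$ therefore has zero second component, and
its first component has no pole along $\varpi$. This holds for every
irreducible factor $\varpi$ of $e$, so the element lies in $R$.
\end{proof}

The next lemma rests on the Poincar\'e lemma for the variational complex in
degree two; see \cite{BDK}. We include the computation.

\begin{lemma}\label{lem:conjugate}
Under the same hypotheses, there are $\beta'_1,\dots,\beta'_n\in\V$ with
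$[\beta'_{i\,\lambda}x_j]=\delta_{ij}$ and $[\beta'_{i\,\lambda}\beta'_j]=0$.
\end{lemma}
\begin{proof}
By (b), the $X_i$ generate the $\C[x]$-module of polynomial vector fields.
Write $\partial/\partial x_j=\sum_ic_{ji}X_i$ with $c_{ji}\in\C[x]$, and put
$b_j=\sum_i\no{c_{ji}p_i}\in\V$. For $f\in B$, the Wick formula and (a) give
$[f_\lambda b_j]=-\partial f/\partial x_j$. By skew-symmetry and
Lemma~\ref{lem:order}(ii), for $w\in R$ we have
\[
 [b_{j\,\lambda}w]=\delta_{j,\lambda}w,\qquad
 [w_\lambda b_j]=-\delta_{j,-\lambda-\partial}\,w,\qquad\text{where}\quad
 \delta_{j,\lambda}=\sum_m\lambda^m\frac{\partial}{\partial x_j^{(m)}} .
\]
Here a power of $\partial$ substituted for $\lambda$ is applied last.

Put $H_{ij}(\lambda)=[b_{i\,\lambda}b_j]$. By the Jacobi identity, its
coefficients commute with all the $x_h$. By Lemmas~\ref{lem:order}(i)
and~\ref{lem:nopoles}, they lie in $R$. Skew-symmetry and the Jacobi identity
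for $b_i,b_j,b_h$ now read
\begin{gather}
 H_{jh}(\mu)=-H_{hj}(-\mu-\partial),\label{eq:skew}\\
 \delta_{i,\lambda}H_{jh}(\mu)-\delta_{j,\mu}H_{ih}(\lambda)
 +\delta_{h,-\lambda-\mu-\partial}H_{ij}(\lambda)=0.\label{eq:jacobi}
\end{gather}
The fields $\beta'_j=b_j-w_j$, with $w_j\in R$, have the required brackets if
\begin{equation}\label{eq:exact}
 H_{jh}(\mu)=\delta_{j,\mu}w_h-\delta_{h,-\mu-\partial}\,w_j .
\end{equation}
These three equations are linear and respect the grading of $R$ by polynomial
degree. To solve \eqref{eq:exact} we may therefore assume that $H$ is
homogeneous of degree $d$.

For a family $Q_i(\lambda)=\sum_m\lambda^mQ_{i,m}$ put
$\iota Q=\sum_{i,m}x_i^{(m)}Q_{i,m}$. Then
$\iota((\lambda+\partial)Q)=\partial(\iota Q)$. Let $z_h$ be the result of
applying $\iota$ to $H_{ih}(\lambda)$, and apply $\iota$ to the three terms of
\eqref{eq:jacobi}. By Euler's identity, the first gives $d\,H_{jh}(\mu)$. By
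the Leibniz rule, the second gives $H_{jh}(\mu)-\delta_{j,\mu}z_h$. The third
gives $\delta_{h,-\mu-\partial}z_j-H_{hj}(-\mu-\partial)$. Adding these and
using \eqref{eq:skew}, we obtain
\[
 (d+2)H_{jh}(\mu)=\delta_{j,\mu}z_h-\delta_{h,-\mu-\partial}\,z_j .
\]
So $w_j=z_j/(d+2)$ solves \eqref{eq:exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
The fields $\beta'_j$ and $x_j$ define a homomorphism $\D_n\to\V$. It is
injective because $\D_n$ is simple. The operators $(x_j)_{(m)}$ and
$(\beta'_j)_{(-m-1)}$, $m\ge0$, satisfy the Heisenberg relations on $\V$. The
former lower the order, so they act locally nilpotently, and each vector is
killed by all but finitely many of them. By the algebraic Stone--von Neumann
theorem, $\V$ is generated from their joint kernel by the operators
$(\beta'_j)_{(-m-1)}$. That kernel is $R$, by Lemmas~\ref{lem:order}(i)
and~\ref{lem:nopoles}. Hence the homomorphism is surjective.
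\end{proof}

\section{The exceptional algebras and \texorpdfstring{$\fso_8$}{so(8)}}
\label{sec:exceptional}

In this section $\g$ is one of the algebras of Theorem~\ref{thm:BMR}, and
$n=\hv-1$. We choose the Lagrangian subspace so that, together with
$e_\theta$, it spans an ideal of a parabolic subalgebra. The use of such
abelian ideals is familiar from the models of the minimal representation in
\cite{LSS,KazhdanSavin}.

\subsection{An abelian ideal}
Choose a long root $\theta'$ with $(\theta,\theta')=1$. Then
$\alpha=\theta-\theta'$ is a long root. Define a grading
$\g=\bigoplus_j\g(j)$ by giving $e_\delta$ the degree
$(\delta,\theta+\theta')$. Put
\[
 \fp=\bigoplus_{j\ge0}\g(j),\qquad \fa=\bigoplus_{j\ge2}\g(j).
\]
The inner product of a long root with a root not proportional to it is $0$ or
$\pm1$. Hence $\g(j)=0$ for $j>3$ and $\g(3)=\C e_\theta\oplus\C e_{\theta'}$,
while $\g(2)$ is spanned by the $e_\delta$ with
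$(\delta,\theta)=(\delta,\theta')=1$. In particular, $\fa$ is an abelian ideal
of $\fp$, and $(\fp,\fa)=0$.

\begin{lemma}\label{lem:ideal}
The subspace $\C e_{\theta'}\oplus\g(2)$ is Lagrangian in $\g_1$, so that
$\dim\fa=n$. For every nonzero $a\in\fa$, one has $[\fp,a]\supset\g(3)$.
\end{lemma}
\begin{proof}
The form $\Omega$ pairs $e_\delta$ with $e_{\theta-\delta}$, and
$(\theta-\delta,\theta')=1-(\delta,\theta')$. So exactly one root of each pair
has positive inner product with $\theta'$. The corresponding root vectors span
$\C e_{\theta'}\oplus\g(2)$, which proves the first assertion.

The copy $\mathfrak s$ of $\fsl_2$ attached to $\alpha$ lies in $\g(0)$. It
acts on $\g(3)$ by the standard representation. It acts trivially on $\g(2)$,
where all its weights are zero. Write $a=a'+a''$ with $a'\in\g(2)$ and
$a''\in\g(3)$. If $a'=0$, then $[\mathfrak s,a]=\g(3)$. Otherwise
$[\g(1),a]=[\g(1),a']$ is an $\mathfrak s$-submodule of $\g(3)$. It is
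nonzero: if $e_\delta$ occurs in $a'$, then $e_{\theta-\delta}\in\g(1)$ and
$\Omega(e_{\theta-\delta},a')\ne0$. So it equals $\g(3)$.
\end{proof}

\subsection{The realization}
\begin{theorem}\label{thm:existence}
If $\g$ is $\fso_8$ or an exceptional simple Lie algebra, then $\g$ has a
realization of rank $\hv-1$ and level $-\hv/6-1$.
\end{theorem}
\begin{proof}
Let $a_1=e_\theta$ and $a_2=e_{\theta'}$, and let $a_3,\dots,a_n$ be a basis
of $\g(2)$. We regard the $a_j$ as coordinates on $\fa^*$. Since $n\ge3$,
Proposition~\ref{prop:keller} gives a Keller map $P\colon\A^n\to\fa^*$ such
that $P_1$ and $P_2$ have no common zero. The polynomial $e=P_1$ is
nonconstant and squarefree, because $dP_1$ vanishes nowhere.

Define $B$ by \eqref{eq:B}, and put $\gamma_1=s$ and $\gamma_j=P_j/s$ for
$j\ge2$. Then $\operatorname{Spec}B$ is the base change of $P$ along the map
$(\gamma_j)\mapsto(\gamma_1\gamma_j)$. Hence $B$ is \'etale over
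$\C[\gamma_1^{\pm1},\gamma_2,\dots,\gamma_n]$. Theorem~\ref{thm:BMR} and
Lemma~\ref{lem:ideal} now give a homomorphism
\[
 \rho\colon V^k(\g)\longrightarrow\D(B),\qquad \rho(a_j)=P_j,\qquad k=-\hv/6-1 .
\]
We verify the hypotheses of Theorem~\ref{thm:poles} for $U=\rho(\g)$.

For $p\in\fp$, the derivation $a\mapsto[p,a]$ is a linear vector field on
$\fa^*$. Its pullback $X_p$ under $P$ is a polynomial vector field, since the
Jacobian determinant of $P$ is a nonzero constant. As $(\fp,\fa)=0$, we have
\[
 [\rho(p)_\lambda P_j]=\rho([p,a_j])=X_p(P_j).
\]
The $P_j$ are \'etale coordinates on $B$. By Lemma~\ref{lem:order}(ii), the
map $f\mapsto[\rho(p)_\lambda f]$ is a derivation on $B$, and such a
derivation is determined by its values on \'etale coordinates. Hence
$[\rho(p)_\lambda f]=X_p(f)$ for all $f\in B$. This is (a).

Let $x\in\A^n$. The linear form $\eta=P(x)$ is nonzero on $\g(3)$, because
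$(P_1(x),P_2(x))\ne(0,0)$. A covector $a\in\fa$ that annihilates all our
linear vector fields at $\eta$ satisfies $\eta([\fp,a])=0$. By
Lemma~\ref{lem:ideal}, it is zero. So these fields span the tangent space at
$\eta$, and the $X_p$ span the tangent space at $x$. This is (b).

By Theorem~\ref{thm:poles}, the image of $\rho$ lies in a subalgebra
isomorphic to $\D_n$. Finally, $\rho(e_\theta)=P_1\ne0$.
\end{proof}

\clearpage
\part{Minimality and obstructions}\label{part:lower}

This part shows that the realizations of Part~\ref{part:construction} have the
least possible rank. The arguments apply to an arbitrary realization and are
independent of the construction.

\section{General methods for lower bounds}\label{sec:methods}

\subsection{The moment map}
Write $\xi_1,\dots,\xi_{2n}$ for the generators of $\D_n$. Normal ordering
identifies $\D_n$ with the polynomial ring in the $\xi_A^{(m)}$. The
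\emph{depth} of a monomial is its total number of derivatives. Take two
monomials of depths $p$ and $q$. The terms of their $m$th product that arise
from $c$ contractions have depth
\begin{equation}\label{eq:depth}
 p+q+c-m-1 ,
\end{equation}
and $c\ge1$ if $m\ge0$. Let $\sigma(v)\in\C[\xi_1,\dots,\xi_{2n}]$ be the part
of $v$ of depth zero. By \eqref{eq:depth},
\[
 \sigma(\no{vw})=\sigma(v)\sigma(w),\qquad
 \sigma(v_{(0)}w)=\{\sigma(v),\sigma(w)\},
\]
where the bracket is the standard Poisson bracket on $\A^{2n}$. Thus $\sigma$
is the projection onto Zhu's Poisson algebra \cite{Zhu}. Translations and
linear symplectic changes of the $\xi_A$ induce automorphisms of $\D_n$. So
any given point of $\A^{2n}$ may be taken as the origin.

Fix a realization $\rho\colon V^k(\g)\to\D_n$. The functions
$\mu_a=\sigma(\rho(a))$ satisfy $\{\mu_a,\mu_b\}=\mu_{[a,b]}$, and they define
the \emph{moment map} $\mu\colon\A^{2n}\to\g^*$. For $\eta\in\g^*$, let
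$\mathcal O_\eta$ be its coadjoint orbit and $\g_\eta$ its stabilizer. We call
a point $x$ \emph{orbital} if $\mu$ maps a neighborhood of $x$, in the
classical topology, into $\mathcal O_{\mu(x)}$.

\begin{lemma}\label{lem:moment}
The map $\mu$ is not identically zero. For every $x$ one has
$\dim\mathcal O_{\mu(x)}\le2n$, and $x$ is orbital if equality holds.
\end{lemma}
\begin{proof}
Suppose that $\mu=0$. Then the least depth $p$ of a monomial occurring in
$\rho(\g)$ is positive. Since $\g=[\g,\g]$, formula \eqref{eq:depth} with
$m=0$ gives $p\ge2p$, a contradiction.

Put $\eta=\mu(x)$. The Poisson pairing of the covectors $d\mu_a(x)$ and
$d\mu_b(x)$ is $\eta([a,b])$. This form on $\g$ has rank
$\dim\mathcal O_\eta$, which is therefore at most $2n$. If equality holds, the
Hamiltonian vector fields of the $\mu_a$ span the tangent space at $x$. Their
flows then reach a neighborhood of $x$, and $\mu$ carries these flows to
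coadjoint flows.
\end{proof}

Every nonzero coadjoint orbit has dimension at least $2\hv-2$, the dimension
of the minimal nilpotent orbit $\Omin$. Outside type $A$, no other orbit has
this dimension \cite{Joseph76,Wang}. Lemma~\ref{lem:moment} therefore gives
the analogue of Joseph's bound:
\begin{equation}\label{eq:joseph}
 \nu(\g)\ge\hv-1 .
\end{equation}

\subsection{The level and the isotropy representation}
The next two identities are pointwise counterparts of the formulas for the
levels and the central charge of a $W$-algebra \cite{KRW}. Their proofs do not
use quantum reduction.

\begin{proposition}\label{prop:level}
Let $x$ be an orbital point, and put $\eta=\mu(x)$. Then
\begin{equation}\label{eq:level}
 k\,(a,a)=-\tfrac12\tr_{\g/\g_\eta}\bigl((\ad a)^2\bigr)
 \qquad\text{for all }a\in\g_\eta .
\end{equation}
\end{proposition}
\begin{proof}
Take $x=0$. Let $T^*$ be the span of the $\xi_A$, and let $C\subset T^*$ be
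the span of the covectors $d\mu_b(0)$, $b\in\g$. The kernel of
$b\mapsto d\mu_b(0)$ lies in $\g_\eta$, by the proof of
Lemma~\ref{lem:moment}. On the other hand, for $a\in\g_\eta$ the function
$a-\eta(a)$ on $\mathcal O_\eta$ vanishes to second order at $\eta$. Since $x$
is orbital, $\mu_a$ has no linear part, and its quadratic part $Q$ lies in
$S^2C$. In particular $C\simeq\g/\g_\eta$. The operator $M=\{Q,\cdot\}$ maps
$T^*$ into $C$, and it acts on $C$ as $\ad a$. Hence
$\tr_{T^*}(M^2)=\tr_{\g/\g_\eta}((\ad a)^2)$.

Now compute the constant term of $\rho(a)_{(1)}\rho(a)=k(a,a)$. It comes from
the complete contraction of two monomials with $c$ factors each, where
$p+q+c=2$ by \eqref{eq:depth}. If $c=1$, one of the monomials is linear of
depth zero, and no such monomial occurs in $\rho(a)$. So only $c=2$, $p=q=0$
contributes. The constant term is therefore
$Q_{(1)}Q=-\frac12\tr_{T^*}(M^2)$, as in the quadratic realization of
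$\fsp_{2n}$.
\end{proof}

\subsection{The central charge}
\begin{proposition}\label{prop:charge}
Suppose that $k\ne-\hv$ and that $f=\mu(x)$ is nilpotent, with an orbit of
dimension $2n$. Let $(e,2t,f)$ be an $\fsl_2$-triple, and suppose that the
only eigenvalues of $\ad t$ are $-1,0,1$. Then
\begin{equation}\label{eq:charge}
 \frac{k\dim\g}{k+\hv}-12k\,(t,t)=2n .
\end{equation}
\end{proposition}
\begin{proof}
Let $L\in\D_n$ be the image of $L^{\rm Sug}+\partial t$, where $L^{\rm Sug}$
is the Sugawara vector. Then $2L_{(3)}L$ is the left side of
\eqref{eq:charge}, and $L_{(1)}\rho(a)=\rho(a-[t,a])$ for $a\in\g$. Take
$x=0$. This point is orbital, so the function $(\mu,\mu)$ vanishes near it,
and hence identically. Thus $\sigma(L)=0$.

Write the part of $L$ of depth one as $\sum_A\vartheta_A(\xi)\,\partial\xi_A$.
By \eqref{eq:depth},
\[
 \sigma(L_{(1)}v)=E(\sigma(v)),\qquad\text{where}\quad
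 E=-\sum_A\vartheta_A\{\xi_A,\cdot\}.
\]
In particular $E(\mu_a)=\mu_{a-[t,a]}$. The value of this function at $0$ is
$(f+[t,f],a)=0$. The covectors $d\mu_a(0)$ span $T^*\simeq\g/\g_f$, so the
vector field $E$ vanishes at $0$. Hence $\vartheta_A(0)=0$ for all $A$.

Let $Q$ be the part of $L$ consisting of the monomials
$\xi_B\,\partial\xi_A$. The operator $Q_{(1)}$ on $T^*$ is the linearization
of $E$, namely $1-\ad t$. The $(-1)$-eigenspace of $\ad t$ lies in $\g_f$, so
this operator is diagonalizable with eigenvalues $0$ and $1$. The pairing
$(f,[a,b])$ of two eigenvectors of $\ad t$ vanishes unless their eigenvalues
add up to $1$. So both eigenspaces in $T^*$ are Lagrangian. After a linear
symplectic change, we have $Q_{(1)}\gamma_i=0$ and $Q_{(1)}\beta_i=\beta_i$.
The operators $(\xi_B\,\partial\xi_A)_{(1)}=-\xi_B\{\xi_A,\cdot\}$ on $T^*$
are linearly independent, so these equations determine $Q$. It follows that
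$Q=\sum_i\no{\beta_i\,\partial\gamma_i}$, the standard Virasoro vector of
central charge $2n$.

The constant term of $L_{(3)}L$ comes from complete contractions with
$p+q+c=4$ and $p,q\ge1$. If $c=1$, one of the two monomials is some
$\partial\xi_A$, whose coefficient $\vartheta_A(0)$ is zero. The only other
case is $c=2$, $p=q=1$. Therefore $2L_{(3)}L=2Q_{(3)}Q=2n$.
\end{proof}

We shall evaluate \eqref{eq:level} at nilpotent elements as follows. Decompose
$\g$ under an $\fsl_2$-triple containing $\eta$ and under the centralizer of
this triple. An irreducible $\fsl_2$-type of dimension $d$ contributes $d-1$
copies of its multiplicity space to $\g/\g_\eta$. For $\eta\in\Omin$ the
result is $\g_1$ together with two trivial summands.

\section{The obstruction for \texorpdfstring{$\fsl_N$}{sl(N)}}\label{sec:sl}

\begin{theorem}\label{thm:sl}
For $N\ge4$, the algebra $\fsl_N$ has no realization of rank $N-1$. A
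realization of $\fsl_3$ of rank $2$ must have level $-\frac32$.
\end{theorem}
\begin{proof}
Let $N\ge3$, and consider a realization of rank $N-1=\hv-1$. Choose $x$ with
$\eta=\mu(x)\ne0$. By Lemma~\ref{lem:moment}, the orbit of $\eta$ has
dimension $2N-2$, and $x$ is orbital. If $\eta$ is not nilpotent, its
stabilizer lies in a proper Levi subalgebra, of codimension at least
$2j(N-j)$ for some $0<j<N$. So either $\eta$ is semisimple with eigenvalue
multiplicities $1$ and $N-1$, or $\eta\in\Omin$. Here the invariant form is
the trace form.

In the semisimple case, $\g/\g_\eta=\C^{N-1}\oplus(\C^{N-1})^*$.
Formula~\eqref{eq:level} for $a\in\fsl_{N-1}$ gives $k=-1$. The element
$a=\operatorname{diag}(N-1,-1,\dots,-1)$ has $(a,a)=N(N-1)$ and acts with
eigenvalues $\pm N$. It gives $k=-N$, a contradiction.

In the nilpotent case, $\g_1=\C^{N-2}\oplus(\C^{N-2})^*$. The element
$a=\operatorname{diag}(N-2,-2,\dots,-2,N-2)$ has $(a,a)=2N(N-2)$ and acts on
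$\g_1$ with eigenvalues $\pm N$. It gives $k=-N/2$. If $N\ge4$, the subalgebra
$\fsl_{N-2}$ gives $k=-1$, again a contradiction.
\end{proof}

\section{The obstruction for \texorpdfstring{$\fso_N$}{so(N)}}\label{sec:so}

Let $\g=\fso_N$ with $N\ge7$. Then $\hv=N-2$ and
$(a,b)=\frac12\tr_{\C^N}(ab)$. We first list the small orbits.

\begin{lemma}\label{lem:orbits}
Let $N=7$ or $N\ge9$. Every nonzero orbit other than $\Omin$ has dimension at
least $2N-4$. Equality holds only for the semisimple elements with stabilizer
$\fso_2\oplus\fso_{N-2}$ and for the nilpotent elements of Jordan type
$(3,1^{N-3})$.
\end{lemma}
\begin{proof}
The orbit $\Omin$ has Jordan type $(2^2,1^{N-4})$. The closure of any other
nonzero nilpotent orbit contains the orbit of type $(3,1^{N-3})$ or, for
$N\ge9$, the orbit of type $(2^4,1^{N-8})$. These have dimensions $2N-4$ and
$4N-20$ \cite[Chapter~6]{CM}, and $4N-20>2N-4$ for $N\ge9$.

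The stabilizer of a non-nilpotent element lies in a Levi subalgebra
$\mathfrak{gl}_j\oplus\fso_{N-2j}$ with $1\le j\le N/2$. This subalgebra has
codimension $j(2N-3j-1)$, and
\[
 j(2N-3j-1)-(2N-4)=(j-1)(2N-3j-4).
\]
For our values of $N$, the right side is positive when $j\ge2$. When $j=1$,
equality of dimensions forces the element to be central in the Levi
subalgebra.
\end{proof}

\begin{theorem}\label{thm:so}
One has $\nu(\fso_7)\ge5$, and $\nu(\fso_N)\ge N-1$ for $N\ge9$.
\end{theorem}
\begin{proof}
Let $N=7$ or $N\ge9$, and consider a realization of rank $n$.

\emph{1. The minimal orbit.}
Suppose that $\mu$ takes all its values in $\Omin\cup\{0\}$. Then every $x$
with $\mu(x)\ne0$ is orbital. The centralizer of the triple is
$\fsl_2\oplus\fso_{N-4}$, where $\fsl_2$ is attached to a long root, and
$\g_1=\C^2\otimes\C^{N-4}$. The trace in \eqref{eq:level} equals
$(N-4)(a,a)$ for $a\in\fsl_2$, and it equals $4(a,a)$ for $a\in\fso_{N-4}$.
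Hence $k=-(N-4)/2$ and $k=-2$. This forces $N=8$, which we have excluded.

So some value $\eta=\mu(x)$ lies outside $\Omin\cup\{0\}$.
Lemmas~\ref{lem:moment} and~\ref{lem:orbits} give $n\ge N-2$, which proves the
assertion for $N=7$. From now on let $N\ge9$, and suppose that $n=N-2$. Then
the orbit of $\eta$ has dimension $2n$, the point $x$ is orbital, and $\eta$
is of one of the two kinds in Lemma~\ref{lem:orbits}.

\emph{2. The semisimple orbits.}
Here $\g/\g_\eta=\C^2\otimes\C^{N-2}$. In \eqref{eq:level}, the subalgebra
$\fso_{N-2}$ gives $k=-2$, and $\fso_2$ gives $k=-(N-2)$. These values are
different.

\emph{3. The orbit of type $(3,1^{N-3})$.}
Here $\g=\fso_3\oplus(\C^3\otimes\C^{N-3})\oplus\fso_{N-3}$. As a module for
$\fso_{N-3}$, the quotient $\g/\g_\eta$ consists of two copies of
$\C\oplus\C^{N-3}$. So \eqref{eq:level} gives $k=-2$, and $k+\hv=N-4\ne0$. The
element $t$ of the triple has eigenvalues $1,0,\dots,0,-1$ on $\C^N$. Thus
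$(t,t)=1$, and $\ad t$ has eigenvalues $-1,0,1$.
Proposition~\ref{prop:charge} gives
\[
 -\frac{N(N-1)}{N-4}+24=2N-4,\qquad\text{that is,}\qquad (N-7)(3N-16)=0 .
\]
This is impossible for $N\ge9$.
\end{proof}

\section{Realizations of least rank are not birational}\label{sec:birational}

The realization of \cite{BMR} is modeled on an open subset of $\Omin$. The
next result shows that a polynomial realization of the same rank cannot be of
that kind.

\begin{theorem}\label{thm:birational}
Let $\g$ be $\fso_8$ or an exceptional simple Lie algebra, and consider any
realization of rank $n=\hv-1$. Its level is $-\hv/6-1$. Its moment map is a
dominant morphism $\A^{2n}\to\Omin\cup\{0\}$ that is \'etale over $\Omin$ and
is not birational.
\end{theorem}
\begin{proof}
The only nonzero orbit of dimension at most $2n$ is $\Omin$. By
Lemma~\ref{lem:moment} and its proof, $\mu$ maps into $Y=\Omin\cup\{0\}$, and
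it is \'etale on the nonempty open set $\mu^{-1}(\Omin)$. The stabilizer of a
point of $\Omin$ contains an element $a$ with $(a,a)\ne0$. So \eqref{eq:level}
allows only one value of $k$, and this must be the value in
Theorem~\ref{thm:existence}.

Next we show that $\mu^{-1}(0)$ contains no hypersurface. Suppose that an
irreducible polynomial $z$ divides all the $\mu_a$, and let $z^m$ be the
highest power that does so. The Poisson bracket of two multiples of $z^m$ is a
multiple of $z^{2m-1}$. Since $\g=[\g,\g]$, we get $m=1$. At a general point
$x$ of $\{z=0\}$, the covectors $d\mu_a(x)$ then span a line. So
$\{a:d\mu_a(x)=0\}$ is a subalgebra of codimension one. The only simple Lie
algebra with such a subalgebra is $\fsl_2$.

The variety $Y$ is the closure of a highest weight orbit, and $\theta$ is a
fundamental weight in our types. Hence $\C[Y]$ is factorial
\cite{VinbergPopov}. Suppose that $\mu$ is birational. Write a coordinate
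$\xi_A$ as $\mu^*g/\mu^*h$ with coprime $g,h\in\C[Y]$. If $h$ is not constant,
then $\mu^*h$ and $\mu^*g$ vanish on a common irreducible hypersurface. By the
preceding paragraph, $\mu$ is \'etale at its general point. So $g$ and $h$
vanish on a common divisor of $Y$, which is impossible. Thus every $\xi_A$
lies in $\mu^*\C[Y]$, and $\mu$ is an isomorphism. But the cone $Y$ spans $\g$
and has smaller dimension, so it is singular at $0$.
\end{proof}

\section{Consequences and further questions}\label{sec:conclusion}

The bounds of the two parts agree, as follows.
\begin{center}
\begin{tabular}{@{}lll@{}}\toprule
Algebra & Upper bound & Lower bound\\\midrule
exceptional, $\fso_8$ & Theorem~\ref{thm:existence} & \eqref{eq:joseph}\\
$\fsp_{2r}$ & \eqref{eq:quadratic} & \eqref{eq:joseph}\\
$\fsl_N$, $N\ge4$ & \eqref{eq:quadratic} & \eqref{eq:joseph} and Theorem~\ref{thm:sl}\\
$\fso_7$ & Theorem~\ref{thm:existence} and $\fso_7\subset\fso_8$ & Theorem~\ref{thm:so}\\
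$\fso_N$, $N\ge9$ & \eqref{eq:wakimoto} & Theorem~\ref{thm:so}\\\bottomrule
\end{tabular}
\end{center}
The assertion about the level is part of Theorem~\ref{thm:birational}. For
$\fsl_3$, the bounds \eqref{eq:quadratic} and \eqref{eq:joseph} give
$2\le\nu(\fsl_3)\le3$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Further questions}
By Theorem~\ref{thm:sl}, the remaining case comes down to a single level.

\begin{problem}
Is there a homomorphism $V^{-3/2}(\fsl_3)\to\D_2$?
\end{problem}

The proof of Theorem~\ref{thm:existence} uses $n\ge3$ only through
Proposition~\ref{prop:keller}. So the answer is yes if some Keller map of the
plane omits a point. A negative answer would therefore prove that every plane
Keller map is surjective.

Our realizations are obtained by a finite procedure from the formulas of
\cite{BMR}, but we have not tried to keep their degrees small. It would be
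useful to know the least possible degree of the moment map in
Theorem~\ref{thm:birational}. One may also fix the level $k$ and ask for the
least rank at that level. Propositions~\ref{prop:level} and~\ref{prop:charge}
give constraints for that problem as well.

\clearpage
\appendix
\section{Verification of the polynomial identities}\label{app:identities}

We use the notation of Section~\ref{sec:keller} and put $p=xy$. Then $u=1+p$,
and
\[
 ua=2-p-3p^2-x^2uz,\qquad xb=-p-3p^2-x^2uz .
\]
Subtracting gives the first identity in \eqref{eq:two}. Using it, we find
\begin{align*}
 au^2+bux+cx^2&=2u^2a-2u+cx^2\\
 &=2(1+p)^2(2-3p)-2(1+p)+2p^2(4+3p)\\
 &=(4+2p-8p^2-6p^3)-(2+2p)+(8p^2+6p^3)=2 ,
\end{align*}
where the terms containing $z$ cancel in the second line. This is the second
identity.

In Lemma~\ref{lem:preimage} we have $3xy=(t+3)(t-1)$ and $a=2/t^2$. Hence
\begin{equation}\label{eq:z}
 2-3xy-a=-\frac{(t-1)(t^3+3t^2-2t-2)}{t^2}
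 =-\frac{(t-1)^2(t^2+4t+2)}{t^2}.
\end{equation}
Division by $x^2=t^2(t-1)^2/9$ gives $z=-9(t^2+4t+2)/t^4$. With $r=1/t$, this
equals $-9(r^2+4r^3+2r^4)$, the expression used in
Proposition~\ref{prop:keller}.

\end{document}
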